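\documentclass[aps,prb,amsmath,amssymb,eqsecnum]{revtex4}
\usepackage{bm}
\newcommand\beq{\begin{equation}}
\newcommand\eeq{\end{equation}}
\newcommand\m[1]{\mathsf{#1}}

\begin{document}
\title{Exact Kirkwood--Buff integrals for one-dimensional mixtures with interactions beyond nearest neighbors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Kirkwood--Buff integrals and the equation of state are obtained in closed form for two classes of one-dimensional mixtures whose interactions reach beyond nearest neighbors. The first has any number of components and includes square-well particles with a range of up to three diameters. Its pair correlation functions are also found. The second includes binary nonadditive hard rods with arbitrary diameters, for which any number of neighbors may interact. It is shown that the deviation from a symmetrical ideal solution can change sign with composition, which is impossible with nearest-neighbor forces.
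\end{abstract}

\maketitle

\section{Introduction}
\label{sec1}

The Kirkwood--Buff integrals (KBI) $G_{\alpha\beta}$ measure the affinities between the species of a mixture.\cite{KB51,BN06} Ben-Naim and Santos\cite{BS09} calculated them exactly for binary mixtures in one dimension, assuming that only nearest neighbors interact. In particular, they found that $\Delta_{AB}=G_{AA}+G_{BB}-2G_{AB}$ obeys
\beq
1+\rho_Tx_Ax_B\Delta_{AB}=\sqrt{1+4x_Ax_B(\mathcal R-1)},\qquad
\mathcal R=\frac{\Omega_{AA}(\xi)\Omega_{BB}(\xi)}{\Omega_{AB}^2(\xi)}.
\label{NN}
\eeq
Here $\rho_T$ is the total density, $x_\alpha$ are the mole fractions, $\xi=P/k_BT$, and $\Omega_{\alpha\beta}(s)$ is the Laplace transform of the pair Boltzmann factor.

The nearest-neighbor solution extends to any number of components,\cite{LZ71,S07} and it has been applied to single-file fluids.\cite{MS24} Much less is known for longer ranges. For the square-well (SW) fluid with a range between two and three diameters, Fantoni and Santos\cite{FS17} regarded the exact solution as lost, even for one component, and developed approximations. Wider potentials have been treated by discretizing the transfer operator.\cite{HC18} Second neighbors also interact in narrow channels of hard bodies.\cite{PZ90,GV15} For one such single-component model, Gurin \emph{et al.}\cite{GVMV18} found the spectrum analytically by turning the integral equation into a differential one. That is the closest precedent for our method.

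For binary hard rods, the known solution\cite{LZ71,S07} requires $\sigma_{\alpha\alpha}\le2\sigma_{AB}$. If only one species violates this inequality, the other can be integrated out, as has been done for ideal depletants.\cite{BE02} We know of no solution when both violate it.

In this paper we solve two classes of mixtures with step potentials, that is, hard cores followed by finitely many constant steps.

(i) The number of components is arbitrary, and first and second neighbors interact. The jumps of the potentials that second neighbors can reach belong to an arithmetic progression. This holds if there are at most two such distances, or if they are commensurate. It also holds for every binary SW mixture with additive diameters and ranges in which third neighbors do not interact. The fluids of Ref.~\onlinecite{FS17} are included.

(ii) The mixture is binary, and like particles interact across any number of unlike ones. This class contains hard rods with \emph{arbitrary} positive $\sigma_{AA}$, $\sigma_{BB}$, and $\sigma_{AB}$.

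In both cases the pressure is a root of one explicit function, built from exponentials of finite matrices, and the KBI follow from its first two derivatives. For class (i) we also obtain all the pair correlation functions in Laplace space.

Section \ref{sec2} expresses the KBI through one generating function, by standard renewal arguments. The new step, the evaluation of that function, is carried out in Sec.~\ref{sec3}. Section \ref{sec4} gives explicit examples and shows that $\Delta_{AB}$ can change sign with composition, in contrast to Eq.~\eqref{NN}.

\section{Theoretical background}
\label{sec2}

Consider $M$ species on a line, with activities $z_\alpha>0$. The Boltzmann factors $e_{\alpha\beta}(R)=e^{-U_{\alpha\beta}(R)/k_BT}$ are bounded and symmetric in the species. They vanish for $R<\sigma_{\alpha\beta}$ and equal $1$ for $R>\lambda_{\alpha\beta}$, where $0<\sigma_{\alpha\beta}\le\lambda_{\alpha\beta}<\infty$. Nothing else is assumed in this section.

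\subsection{Equation of state}

Fix a length $\ell\ge\max\lambda_{\alpha\beta}$. A gap longer than $\ell$ between adjacent particles will be called a \emph{break}, and a maximal string of particles without breaks a \emph{cluster}. Different clusters do not interact. Their generating function is $C=\sum_{N\ge1}C_N$, where
\beq
C_N(s)=\sum_{\alpha_1,\dots,\alpha_N}z_{\alpha_1}\cdots z_{\alpha_N}
\int_{[0,\ell]^{N-1}}\prod_{i=1}^{N-1}dR_i\,e^{-sR_i}
\prod_{i<j}e_{\alpha_i\alpha_j}(R_i+\dots+R_{j-1}).
\label{CN}
\eeq
Let $Z(s)$ be the same sum with unrestricted gaps. A break has weight $q(s)=e^{-s\ell}/s$, so that
\beq
Z(s)=\frac{C(s)}{1-\Phi(s)},\qquad \Phi(s)=q(s)C(s).
\label{Z}
\eeq
The Laplace transform of the grand partition function with respect to the length of the system is $1/s+Z(s)/s^2$.

We first show that $\Phi(\xi)=1$ has a unique root $\xi>0$, lying strictly inside the domain of convergence. Because of the hard cores, only a bounded number of pairs interact across any gap. Cutting a cluster at a gap therefore gives $C_{N+N'}\le c_0C_NC_{N'}$ for $s\ge0$, with a constant $c_0$. By Fekete's lemma, $m(s)=\lim C_N^{1/N}$ exists and $c_0C_N\ge m^N$. Raising $s$ by $h$ multiplies $m$ by a factor between $e^{-h\ell}$ and $e^{-h\min\sigma_{\alpha\beta}}$, so $m$ is continuous and tends to zero. Thus $C$ is finite exactly when $m<1$, and it diverges as $m\to1$. On the interval where $s>0$ and $m<1$, the function $\Phi$ decreases from $\infty$ to $0$, which gives the root. Since $m(\xi)<1$, and $m$ is also continuous in $z$, the series is analytic in $(s,z)$ near it.

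The rightmost real pole of $Z$ is thus the simple pole $s=\xi$, and $\xi=P/k_BT$. Multiply the weight of each configuration in a box of length $L$ by $e^{-\xi L}$. Apart from end factors, it becomes a product of normalized probabilities. By the renewal theorem,\cite{A03} the bulk fluid is then a stationary sequence of independent clusters and breaks. A cluster has probability $q(\xi)$ times its weight in Eq.~\eqref{CN} at $s=\xi$. A break has length $\ell$ plus an exponential variable of mean $1/\xi$.

Let $n_\alpha$ be the number of particles of species $\alpha$ in a cluster and $Y$ its length. Let $X$ be $Y$ plus the length of the next break. Then
\beq
\Phi(\xi+s,\{z_\alpha e^{v_\alpha}\})=\left\langle e^{\sum_\alpha v_\alpha n_\alpha-sX}\right\rangle,\qquad
\rho_\alpha=\frac{\langle n_\alpha\rangle}{\langle X\rangle}.
\label{mgf}
\eeq

\subsection{Correlation functions}

We need two averages over a single cluster,
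\beq
I_{\alpha\beta}(s)=\Big\langle\sum_{i<j}\delta_{\alpha_i\alpha}\delta_{\alpha_j\beta}e^{-sR_{ij}}\Big\rangle,\qquad
a_\alpha(s)=\Big\langle\sum_i\delta_{\alpha_i\alpha}e^{-sY_i}\Big\rangle .
\eeq
Here $R_{ij}$ is the distance between particles $i$ and $j$, and $Y_i$ is the distance from $i$ to the right end of the cluster. By reflection symmetry, the left end gives the same $a_\alpha$. Two particles either share a cluster or are separated by a break and any number of cluster--break pairs. Hence the Laplace transform of $g_{\alpha\beta}(R)$ is given by
\beq
\rho_\alpha\rho_\beta\widetilde g_{\alpha\beta}(s)=\frac1{\langle X\rangle}\left[I_{\alpha\beta}(s)+\frac{q(\xi+s)}{q(\xi)}\,\frac{a_\alpha(s)a_\beta(s)}{1-\Phi(\xi+s)}\right].
\label{g}
\eeq

\subsection{Kirkwood--Buff integrals}

The variable $X$ has a bounded density with an exponential tail, so the renewal density approaches its limit exponentially fast.\cite{A03} Therefore
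\beq
G_{\alpha\beta}\equiv2\int_0^\infty dR\,[g_{\alpha\beta}(R)-1]=2\lim_{s\to0}\left[\widetilde g_{\alpha\beta}(s)-\frac1s\right].
\eeq
Reflection symmetry gives $2I_{\alpha\beta}(0)=\langle n_\alpha n_\beta\rangle-\delta_{\alpha\beta}\langle n_\alpha\rangle$ and $a_\alpha(s)=\langle n_\alpha\rangle-\frac s2\langle n_\alpha Y\rangle+\cdots$. Moreover, $q(\xi+s)/q(\xi)=1-s\langle X-Y\rangle+\cdots$ and $1-\Phi(\xi+s)=s\langle X\rangle-\frac12s^2\langle X^2\rangle+\cdots$. Inserting these into Eq.~\eqref{g}, and using the independence of $X-Y$ from the cluster, we find
\beq
\mathcal B_{\alpha\beta}\equiv\rho_\alpha\delta_{\alpha\beta}+\rho_\alpha\rho_\beta G_{\alpha\beta}
=\frac{\langle(n_\alpha-\rho_\alpha X)(n_\beta-\rho_\beta X)\rangle}{\langle X\rangle}.
\label{B}
\eeq

Write $\partial_\alpha=z_\alpha\partial/\partial z_\alpha$ and $D=1-\Phi$. By Eq.~\eqref{mgf}, at $s=\xi$ one has
\beq
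\rho_\alpha=-\frac{\partial_\alpha D}{\partial_sD},\qquad
G_{\alpha\beta}=-\frac{\delta_{\alpha\beta}}{\rho_\alpha}
-\frac{\partial_\alpha\partial_\beta D+\rho_\alpha\partial_\beta\partial_sD+\rho_\beta\partial_\alpha\partial_sD+\rho_\alpha\rho_\beta\partial_s^2D}{\rho_\alpha\rho_\beta\,\partial_sD}.
\label{G}
\eeq
These are the implicit-differentiation formulas for $\rho_\alpha=\partial_\alpha\xi$ and $\mathcal B_{\alpha\beta}=\partial_\alpha\partial_\beta\xi$. They therefore hold for any smooth $D$ with a simple zero at $s=\xi(z)$. In particular, we may always take $D=1/Z$.

\subsection{Chemical potentials and stability}

The matrix $\mathcal B$ is positive definite. Indeed, $v\cdot\mathcal Bv=0$ forces $v\cdot\rho=0$, since the breaks fluctuate independently of the clusters. It then forces $v\cdot n=0$ for all clusters, and one-particle clusters give $v=0$. Hence $\xi$ is strictly convex in the variables $\ln z_\alpha$.

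Now fix $P$ and positive mole fractions $x_\alpha$. The convex set on which $\xi(z)\le P/k_BT$ is nonempty, and on it $z_\alpha\le1/q(P/k_BT)$. So $\sum_\alpha x_\alpha\ln z_\alpha$ has a unique maximum on this set. The maximum is characterized by $\xi=P/k_BT$ and $\rho_\alpha\propto x_\alpha$. Each state $(P,T,x)$ thus corresponds to exactly one set of activities.

The chemical potentials are $\mu_\alpha=k_BT\ln(z_\alpha\Lambda_\alpha)$, with $\Lambda_\alpha$ the thermal wavelength, and the solvation Gibbs energies are $k_BT\ln(z_\alpha/\rho_\alpha)$. A variation $v=d\ln z\ne0$ at constant pressure gives $\sum_\alpha v_\alpha dx_\alpha=v\cdot\mathcal Bv/\rho_T>0$. The Gibbs energy per particle is therefore analytic and strictly convex in the composition. There is no miscibility gap, in agreement with van Hove's theorem.\cite{vH50}

\section{Exact solution beyond nearest neighbors}
\label{sec3}

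\subsection{A solvable integral equation}
\label{sec3A}

Both classes lead to an equation of the following type. Let $p$ run over finitely many labels, each carrying a bounded closed interval $\mathcal I_p$ and a number $\eta_p\in\{0,1\}$. The equation is $\psi=u+K\psi$, where
\beq
(K\psi)_p(R)=\sum_{p'}\int_{\mathcal I_{p'}}dR'\,k_{pp'}(R,R')\,e^{-\eta_{p'}sR'}\psi_{p'}(R'),\qquad
k_{pp'}=k^{(1)}_{pp'}(R')\,k^{(2)}_{pp'}(R'\pm R).
\label{K}
\eeq
Here $k^{(1)}$ and $k^{(2)}$ are step functions. The upper sign applies if $\eta_p=1$ and the lower one if $\eta_p=0$.

Suppose that $k^{(2)}_{pp'}$ jumps at $\lambda$ and that the line $R'\pm R=\lambda$ enters the interior of $\mathcal I_p\times\mathcal I_{p'}$. For each point of this line in the rectangle, we say that $(p,R)$ and $(p',R')$ are \emph{linked}. Start from the ends of the intervals and the jumps of the $k^{(1)}$, and add all the points reached by following links in either direction. These are the \emph{cut points}. We impose the \emph{closure condition} that they be finite in number.

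The cut points divide the intervals into open subintervals. Under a map $R\mapsto\lambda\mp R$, the image of a subinterval contains no cut point, because its preimage would be one too. The image is therefore either outside $\mathcal I_{p'}$ or, since its ends are cut points, exactly one subinterval.

Bisect every subinterval and call the halves \emph{cells}. Parametrize cell $i$ by
\beq
R_i(t)=R_i^0+J_it,\qquad 0<t<1,
\eeq
where $R_i^0$ is the cut point and $R_i^0+J_i$ is the midpoint, so that $J_i$ has a sign. Links preserve both cut points and midpoints, and hence they preserve $t$. For any two cells, a discontinuity of the kernel can then lie only on the diagonal $t=t'$. This defines two constant matrices by
\beq
|J_j|\,e^{-\eta_jsR_j^0}\,k\big(R_i(t),R_j(t')\big)=P_{ij}+Q_{ij}\,\theta(t-t'),
\label{PQ}
\eeq
where $\theta$ is the unit step. A reflection reverses $J$ and a translation preserves it, so
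\beq
Q_{ij}\ne0\quad\Longrightarrow\quad J_i=(1-2\eta_i)J_j.
\label{sel}
\eeq

Regard $\psi$ as a vector $\psi_i(t)$ indexed by cells, and let $\m W(t)=\mathrm{diag}(e^{-s\eta_iJ_it})$. The equation becomes
\beq
\psi(t)=u(t)+\m P\int_0^1dt'\,\m W(t')\psi(t')+\m Q\int_0^tdt'\,\m W(t')\psi(t').
\label{fold}
\eeq
Kernels of this form are called semiseparable, and it is classical that they reduce to linear differential systems.\cite{GGK90} Similar reductions occur in the enumeration of permutations by consecutive patterns.\cite{EKP11}

Here the system can be made autonomous. Put $\Gamma=\mathrm{diag}[s(\eta_i-\frac12)J_i]$. By Eq.~\eqref{sel}, $Q_{ij}\ne0$ implies $\Gamma_i=-sJ_j/2$, and so $\Gamma_i-\Gamma_j=-s\eta_jJ_j$. Thus $\m{QW}(t)=e^{\Gamma t}\m Qe^{-\Gamma t}$. The solution of $\m V'=\m{QWV}$ with $\m V(0)=\m I$ is then
\beq
\m V(t)=e^{\Gamma t}e^{(\m Q-\Gamma)t}.
\label{V}
\eeq
Since $\m W(t)e^{\Gamma t}=\mathrm{diag}(e^{-sJ_it/2})$, the matrix $\m N=\int_0^1dt\,\m{WV}$ has elements
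\beq
N_{ij}=\left[E\left(\m Q-\Gamma-\tfrac12sJ_i\m I\right)\right]_{ij},\qquad E(y)=\frac{e^y-1}{y}.
\label{N}
\eeq
The function $E$ is entire.

If $u$ is constant on cells, differentiation of Eq.~\eqref{fold} gives $\psi(t)=\m V(t)\psi(0)$, while $t=0$ gives $\psi(0)=u+\m{PN}\psi(0)$. Therefore
\beq
\psi(t)=\m V(t)(\m I-\m{PN})^{-1}u.
\label{sol}
\eeq
For a general $u$, variation of constants applied to $\psi-u$ yields
\beq
\psi(t)=\hat u(t)+\m V(t)(\m I-\m{PN})^{-1}\m P\int_0^1dt'\,\m W\hat u,\qquad
\hat u(t)=u(t)+\m V(t)\int_0^tdt'\,\m V^{-1}\m{QW}u.
\label{res}
\eeq
The case $u=0$ shows that $1-K$ is invertible if and only if $\det(\m I-\m{PN})\ne0$. If the components of $u$ are sums of polynomials times exponentials, all the integrals are elementary and $\psi$ has the same form.

\subsection{Mixtures with second-neighbor interactions}
\label{sec3B}

Suppose that the Boltzmann factor of every ordered configuration is the product of its first- and second-neighbor factors. This is so, for instance, if no range exceeds three times the smallest diameter.

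Let $\psi_{\alpha\beta}(R)$ be the total weight of the ways of continuing a cluster to the right of an adjacent pair $\alpha\beta$ at distance $R$, including the empty continuation. Then $\psi=1+K\psi$, with
\beq
(K\psi)_{\alpha\beta}(R)=\sum_\gamma z_\gamma\int_{\sigma_{\beta\gamma}}^\ell dR'\,e_{\beta\gamma}(R')\,e_{\alpha\gamma}(R+R')\,e^{-sR'}\psi_{\beta\gamma}(R').
\label{K2}
\eeq
This is Eq.~\eqref{K} with $p=\alpha\beta$, $\mathcal I_p=[\sigma_{\alpha\beta},\ell]$, and $\eta_p=1$.

The links come from the jumps of $e_{\alpha\gamma}$ beyond $\min_\beta(\sigma_{\alpha\beta}+\sigma_{\beta\gamma})$. If these belong to $\lambda_0+h\mathbb Z$, every link preserves $R-\lambda_0/2$ modulo $h$, up to its sign. As the intervals are bounded, the closure condition holds. The other jumps are unrestricted.

For real $s$, $K^n1$ is bounded by a constant times $C_{n+1}$, so the spectral radius of $K$ is at most $m(s)$. Hence $1-K$ is invertible near $s=\xi$ and for $\mathrm{Re}\,s\ge\xi$. Adding the weight of the first pair and using Eq.~\eqref{sol}, we obtain
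\beq
C(s)=\sum_\alpha z_\alpha+v\cdot\m N(\m I-\m{PN})^{-1}\bm 1,\qquad
v_i=z_\alpha z_\beta\,e_{\alpha\beta}(R_i)\,|J_i|\,e^{-sR_i^0}.
\label{main1}
\eeq
Here $\alpha\beta$ is the label of cell $i$, on which $e_{\alpha\beta}$ is constant, and $\bm1$ is the vector of ones.

For the correlation functions, let $\psi$ be the solution at $s=\xi$. Let $\psi^\beta$ be obtained from it by setting to zero the components whose second index is not $\beta$. The value $c_\alpha=\psi_{\gamma\alpha}(\ell)$ does not depend on $\gamma$. Define
\beq
(\chi|\chi')_s=\sum_{\alpha\beta}z_\alpha z_\beta\int_{\sigma_{\alpha\beta}}^\ell dR\,e_{\alpha\beta}(R)e^{-sR}\chi_{\beta\alpha}(R)\chi'_{\alpha\beta}(R).
\eeq
In $I_{\alpha\beta}$, the gaps between the two marked particles carry the variable $\xi+s$. The parts of the cluster outside them each sum to a factor $\psi$. In $a_\alpha$, the marked particle is either the last one or is followed by gaps that carry $\xi+s$. Therefore
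\begin{align}
I_{\alpha\beta}(s)&=q(\xi)\,\big(\psi^\alpha\big|[1-K(\xi+s)]^{-1}\psi^\beta\big)_{\xi+s},\label{I}\\
a_\alpha(s)&=q(\xi)\left[z_\alpha c_\alpha+\big(\psi^\alpha\big|[1-K(\xi+s)]^{-1}1\big)_{\xi+s}\right].\label{a}
\end{align}
The inverses are given by Eqs.~\eqref{sol} and \eqref{res}, and the remaining integrals are elementary.

In summary, for class (i) one reads $\m P$ and $\m Q$ from Eq.~\eqref{PQ} and forms $\m N$ from Eq.~\eqref{N}. Equations \eqref{main1}, \eqref{Z}, and \eqref{G} then give the pressure, the densities, and the KBI. Equations \eqref{g}, \eqref{I}, and \eqref{a} give $\widetilde g_{\alpha\beta}(s)$.

\subsection{Binary mixtures with any number of interacting neighbors}
\label{sec3C}

Class (ii) consists of the binary mixtures with step potentials such that
\beq
\lambda_{\alpha\alpha}\le2\sigma_{\alpha\alpha},\qquad
\lambda_{AB}\le\sigma_{AB}+\min(\sigma_{AA},\sigma_{BB}),
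\label{classII}
\eeq
and which either are hard rods or have commensurate jumps in $e_{AA}$ and $e_{BB}$. Hard rods always satisfy Eq.~\eqref{classII}.

Under these inequalities, unlike particles interact only when adjacent, and like particles only when no particle of their own species lies between them. Call a maximal string of like particles a \emph{run}. Besides the factors of adjacent pairs, there is then one factor $e_{\beta\beta}$ for each run that is flanked by two particles of the other species $\beta$. A run may be long: two $B$ rods can exclude each other across roughly $\sigma_{BB}/\sigma_{AA}$ rods of species $A$.

Write each of these extra factors as $1+f_{\beta\beta}$ and expand the product. Call a run \emph{bridged} if it receives $f_{\beta\beta}$. No bond passes over a particle outside the bridged runs, so the weight factorizes at each such particle. Between two successive ones lies a \emph{block}, which is either a single gap or a sequence of adjacent bridged runs. Conversely, every concatenation of blocks arises exactly once. Hence
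\beq
Z(s)=z\cdot(\m I-\m T)^{-1}\bm1,\qquad T_{\beta\gamma}=\widehat\Omega_{\beta\gamma}z_\gamma,
\label{ZT}
\eeq
where $\widehat\Omega_{\beta\gamma}$ is the total weight of the blocks from a $\beta$ to a $\gamma$, without the activities of these two particles.

To compute it, describe each particle in a block by its distance $R$ to the last unlike particle on its left. The label $(\alpha,1)$ denotes the last particle of a bridged run of species $\alpha$, and $(\alpha,0)$ denotes any other particle of the run. The second entry is $\eta$. With $\beta\ne\alpha$, both labels have the interval $[\sigma_{AB},\lambda_{\beta\beta}-\sigma_{AB}]$, since otherwise the bond vanishes. The label $(\beta,*)$, with the same interval and $\eta=1$, denotes a $\beta$ that closes the block. Labels whose intervals have no interior are dropped.

The length of the block is the sum of $R$ over the labels with $\eta=1$, as Eq.~\eqref{K} requires. The nonzero kernels are
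\begin{align}
k_{(\alpha,0)(\alpha,\eta')}&=z_\alpha\,e_{\alpha\alpha}(R'-R),\nonumber\\
k_{(\alpha,1)(\beta,\eta')}&=z_\beta\,e_{AB}(R')f_{\beta\beta}(R'+R),\\
k_{(\alpha,1)(\beta,*)}&=e_{AB}(R')f_{\beta\beta}(R'+R),\nonumber
\end{align}
with $e_{\alpha\alpha}=0$ for negative arguments. If the closure condition holds, Eq.~\eqref{sol} gives
\beq
\widehat\Omega_{\beta\gamma}(s)=\Omega_{\beta\gamma}(s)+v^\beta\cdot\m N(\m I-\m{PN})^{-1}u^\gamma.
\label{main2}
\eeq
The vector $u^\gamma$ equals $1$ on the cells of $(\gamma,*)$. The vector $v^\beta$ equals $z_\alpha e_{AB}(R_i)|J_i|e^{-\eta_isR_i^0}$ on the cells of $(\alpha,0)$ and $(\alpha,1)$, with $\alpha\ne\beta$. Both vanish elsewhere.

A bridged run contains a bounded number of particles and carries a factor of at most $e^{-s\sigma_{AB}}$. All these expansions therefore converge absolutely for large $s$. The resulting $Z$ is meromorphic, so by analytic continuation it agrees with Eq.~\eqref{Z} down to and around $s=\xi$. Thus $\xi$ is its largest real pole, and Eq.~\eqref{G} applies with $D=1/Z$.

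It remains to verify closure. If the jumps of $e_{AA}$ and $e_{BB}$ are multiples of $h$, links preserve $\pm R$ modulo $h$, and closure follows as before.

For hard rods no commensurability is needed. Take $\sigma_{AA}\le\sigma_{BB}$. A point with a closing label is linked to at most one other point, so such points can be ignored. The interval of the $B$ labels, $[\sigma_{AB},\sigma_{AA}-\sigma_{AB}]$, is too short for a translation by $\sigma_{BB}$. Assign the residue $-R$ modulo $\sigma_{AA}$ to each $A$ point. Translations by $\sigma_{AA}$ preserve it. A $B$ point at $R$ is linked only to $A$ points at $\sigma_{AA}-R$ and $\sigma_{BB}-R$, whose residues are $R$ and $R-\sigma_{BB}$.

The residues reached from a given point are therefore consecutive terms of a rotation by $\sigma_{BB}$ on a circle of length $\sigma_{AA}$. The step between $R$ and $R-\sigma_{BB}$ is forbidden when $R$ lies in the arc $(-\sigma_{AB},\sigma_{AB})$, where there are no $B$ points. If $\sigma_{BB}/\sigma_{AA}$ is rational, the rotation is periodic. If it is irrational, the rotation is dense in both directions and reaches the forbidden arc after finitely many steps. In either case finitely many residues occur, and each has finitely many representatives in the intervals. This proves closure.

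Equations \eqref{ZT}, \eqref{main2}, and \eqref{G} thus give the equation of state and the KBI throughout class (ii), and in particular for every binary hard-rod mixture.

\section{Some explicit results}
\label{sec4}

\subsection{Wide square wells}
\label{sec4A}

We take the SW model of Ref.~\onlinecite{BS09}, with a common diameter $\sigma$ and a common width $\delta$, but now with any $M$ and with $\sigma<\delta\le2\sigma$. The depths $\epsilon_{\alpha\beta}\le0$ are arbitrary. Put
\beq
\ell=\lambda=\sigma+\delta,\qquad b=\tfrac12(\delta-\sigma),\qquad w_{\alpha\beta}=1+f_{\alpha\beta}=e^{-\epsilon_{\alpha\beta}/k_BT},
\eeq
where $f_{\alpha\beta}$ now denotes a constant.

It is simplest to solve Eq.~\eqref{K2} directly. Its second-neighbor factor is $1+f_{\alpha\gamma}\theta(\lambda-R-R')$. Let $K_2$ be the part of $K$ containing $f$. Then $\psi=\hat c+K_2\psi$, where $\hat c_{\alpha\beta}=c_\beta$. Hence $\psi=\hat c$ for $R\ge\lambda-\sigma$. For $R=\lambda/2+t$ with $|t|\le b$, differentiation gives
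\beq
\frac{d\psi(t)}{dt}=-e^{st}\mathcal L\psi(-t),\qquad
(\mathcal L\psi)_{\alpha\beta}=e^{-s\lambda/2}\sum_\gamma f_{\alpha\gamma}z_\gamma w_{\beta\gamma}\psi_{\beta\gamma}.
\label{ode}
\eeq
The function
\beq
\varphi(t;y)=\cosh\kappa t-\left(y+\frac s2\right)\frac{\sinh\kappa t}{\kappa},\qquad \kappa^2=\frac{s^2}4-y^2,
\eeq
is entire in $y$ and satisfies $\varphi'(t)+\frac s2\varphi(t)=-y\varphi(-t)$. Therefore
\beq
\psi(t)=e^{s(t-b)/2}\varphi(t;\mathcal L)\varphi(b;\mathcal L)^{-1}\hat c.
\eeq
The inverse exists near $s=\xi$. Otherwise $K_2$ would have the eigenvalue $1$, which $0\le K_2\le K$ excludes.

Integration with the help of the equation for $\varphi$ gives
\beq
\int_\sigma^{\lambda-\sigma}dR\,e^{-sR}\psi=e^{-s\lambda/2}F(\mathcal L)\hat c,\qquad
F(y)=\frac1y\left[e^{-sb}\frac{\varphi(-b;y)}{\varphi(b;y)}-1\right].
\label{F}
\eeq
Here $F(0)=2s^{-1}\sinh sb$ and $F'(0)=(e^{2sb}-1-2sb)/s^2$.

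At $R=\ell$, the equation $\psi=1+K\psi$ now reads $c=\bm1+\Theta c$, where $\Theta_{\beta\gamma}=T_{\beta\gamma}-qz_\gamma$ and
\beq
T_{\beta\gamma}=z_\gamma\Omega_{\beta\gamma}(s)+e^{-s\lambda/2}\sum_\alpha z_\alpha w_{\beta\alpha}\left\{[F(\mathcal L)-F(0)]\,1^\gamma\right\}_{\beta\alpha},\qquad (1^\gamma)_{\alpha\beta}=\delta_{\beta\gamma}.
\label{T}
\eeq
Since $C=z\cdot c$, the matrix determinant lemma gives $\det(\m I-\m T)=(1-\Phi)\det(\m I-\Theta)$. The last factor is positive, because $\Theta\ge0$, $c>0$, and $\Theta c<c$. We may therefore use
\beq
D=\det(\m I-\m T)
\label{D}
\eeq
in Eq.~\eqref{G}. At $s=\xi$ one has $\m Tc=c$, so $1$ is the largest eigenvalue of $\m T$. For a binary mixture, $\m T$ is $2\times2$ and $\mathcal L$ is $4\times4$. At $b=0$ the second term of Eq.~\eqref{T} vanishes, and the nearest-neighbor solution is recovered.

For one component, $\mathcal L$ is the number $y=fwze^{-\xi\lambda/2}$, and $D=0$ becomes
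\beq
\frac{\kappa\coth\kappa b+y+\xi/2}{\kappa\coth\kappa b-y-\xi/2}+\frac y\xi\left(1-\frac fwe^{-\xi\sigma}\right)=we^{\xi b},\qquad \kappa^2=\frac{\xi^2}4-y^2.
\label{pure}
\eeq
For $f>0$, the smallest positive root $y$ gives the activity at pressure $P$. This is the exact equation of state of the SW fluid approximated in Ref.~\onlinecite{FS17}.

A binary mixture in which only $f_{AA}=f$ is nonzero also needs only scalar functions. With $y=fwz_Ae^{-s\lambda/2}$,
\beq
T_{AA}=z_A\Omega_{AA}+z_Awe^{-s\lambda/2}[F(y)-F(0)]+z_Az_Bfe^{-s\lambda}F'(0),
\eeq
and the other elements are $T_{\beta\gamma}=z_\gamma e^{-s\sigma}/s$.

As a check, let $x_A\to0$. To second order in $z_A$, the equation $D=0$ is the nearest-neighbor one with $\mathcal R$ increased by $fe^{-\xi\lambda}F'(0)/\Omega_{BB}^2$. Equation \eqref{NN} then gives
\beq
\rho_T\Delta_{AB}\to2f\left[2-e^{-\xi\delta}-(1+2\xi b)e^{-2\xi b}\right].
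\eeq
This equals $2f\rho_T\int_\sigma^\lambda dR\,g(R)$ with the hard-rod $g(R)$, as it must for two solutes that differ from the solvent only by their mutual attraction.

\subsection{Change of sign of $\Delta_{AB}$}

By Eq.~\eqref{NN}, a nearest-neighbor mixture at given $P$ and $T$ has the same sign of $\Delta_{AB}$ at all compositions. We now show that this fails for wells only slightly wider than $\sigma$.

Put $\omega=1-e^{-\xi\delta}$, so that $\Omega_{\alpha\beta}(\xi)=e^{-\xi\sigma}(1+\omega f_{\alpha\beta})/\xi$. Take $f_{BB}=0$ and any $f_{AB}>0$, and let $\tau=1/(1+\omega f_{AB})$. Choose $f_{AA}$ so that $\mathcal R=1+rb^2$, with $r$ a fixed number. For small $b$, Eq.~\eqref{T} gives
\beq
T_{\alpha\gamma}=z_\gamma\Big[\Omega_{\alpha\gamma}+2b^2e^{-2\xi\sigma}f_{\alpha\gamma}\sum_\beta z_\beta w_{\alpha\beta}w_{\beta\gamma}\Big]+O(b^3).
\eeq
At $b=0$ this matrix has rank one. Let $\zeta_\alpha=z_\alpha\Omega_{\alpha\alpha}$. First-order perturbation of the largest eigenvalue gives the condition $\zeta_A+\zeta_B+b^2\mathcal H(\zeta)=1+O(b^3)$, where
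\beq
\mathcal H(\zeta)=-r\zeta_A\zeta_B+2\sum_{\alpha\beta\gamma}\zeta_\alpha\zeta_\beta\zeta_\gamma f_{\alpha\gamma}p_{\alpha\beta}p_{\beta\gamma},\qquad
p_{\alpha\beta}=\frac{\xi w_{\alpha\beta}}{1+\omega f_{\alpha\beta}}.
\eeq
The parameters in $\mathcal H$ may be evaluated at $b=0$.

Maximizing $\sum x_\alpha\ln\zeta_\alpha$ under this condition, we find that the Gibbs energy per particle, in units of $k_BT$, is $\sum x_\alpha\ln x_\alpha-b^2\mathcal H(x)+O(b^3)$, apart from linear terms. Everything is analytic in $b$ and $x_A$, so the remainder may be differentiated on compact subintervals of $0<x_A<1$. The second derivative of this Gibbs energy equals\cite{KB51,BN06} $[x_Ax_B(1+\rho_Tx_Ax_B\Delta_{AB})]^{-1}$. Hence
\beq
\rho_T\Delta_{AB}=b^2\,\frac{d^2\mathcal H}{dx_A^2}+O(b^3).
\label{Delta}
\eeq

The polynomial $\mathcal H$ is cubic. At $b=0$, the quantity $1/(1+\omega f)$ equals $1$, $\tau$, and $\tau^2$ for $BB$, $AB$, and $AA$, respectively, and $p=(\xi/\omega)[1-(1-\omega)/(1+\omega f)]$. Therefore
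\begin{align}
\frac1{12}\frac{d^3\mathcal H}{dx_A^3}&=f_{AA}(p_{AA}^2-p_{AB}^2)-2f_{AB}p_{AB}(p_{AA}-p_{BB})\nonumber\\
&=\frac{\xi^2(1-\omega)^2}{\omega^3}(1-\tau)^3(1+\tau)>0.
\end{align}
The leading term of Eq.~\eqref{Delta} thus increases linearly with $x_A$, and its zero can be placed anywhere by the choice of $r$. For all sufficiently small $b>0$, $\Delta_{AB}$ then passes from negative to positive values near that composition. No binary nearest-neighbor model, whatever its potentials, reproduces this behavior.

\subsection{Nonadditive hard rods}

Let $\sigma_{AA}=\sigma_{BB}=\sigma>2\sigma_{AB}$, so that both species violate the nearest-neighbor condition. A bridged run then contains one particle. A block is an alternating chain whose successive gaps are tied by factors $-\theta(\sigma-R-R')$. These chain integrals are generated by the function $F$ of Eq.~\eqref{F}, with $\lambda=\sigma$ and $b=\sigma/2-\sigma_{AB}$.

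Put $y=\sqrt{z_Az_B}\,e^{-s\sigma/2}$ and $F_\pm=\frac12[F(y)\pm F(-y)]$. Separating chains with even and odd numbers of gaps gives
\beq
T_{\alpha\alpha}=z_\alpha\frac{e^{-s\sigma}}s-yF_-,\qquad
\sqrt{z_Az_B}\,\widehat\Omega_{AB}=y\left(F_++\frac{e^{-sb}}s\right).
\eeq
With $S=\kappa^{-1}\sinh2\kappa b$ and $d=\cosh2\kappa b-sS/2$, one has $\varphi(-b;y)/\varphi(b;y)=(1+yS)/d$. Hence $1+yF_-=e^{-sb}/d$ and $F_+=e^{-sb}S/d$. Equation \eqref{ZT} then reduces to
\beq
Z=se^{sb}\,\frac{z_A+z_B+2z_Az_Be^{-s\sigma/2}\left[S+d\,(1-e^{-s\sigma_{AB}})/s\right]}
{s\cosh2\kappa b+2\kappa\sinh2\kappa b-(z_A+z_B)e^{-s(\sigma/2+\sigma_{AB})}-y^2d\,(1-e^{-2s\sigma_{AB}})/s}.
\label{HR}
\eeq
The KBI follow from Eq.~\eqref{G} with $D=1/Z$.

Two limits test this formula. At $\sigma_{AB}=\sigma/2$, the denominator is $s$ times the nearest-neighbor determinant. As $\sigma_{AB}\to0$, the species must become independent hard-rod fluids, with $z_\alpha=\xi_\alpha e^{\xi_\alpha\sigma}$ and $\xi=\xi_A+\xi_B$. At $s=\xi$ one then has $\kappa=(\xi_A-\xi_B)/2$, and the denominator is
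\beq
\xi\cosh\kappa\sigma+2\kappa\sinh\kappa\sigma-\xi_Ae^{\kappa\sigma}-\xi_Be^{-\kappa\sigma},
\eeq
which vanishes identically.

\section{Discussion and conclusion}
\label{sec5}

Nearest-neighbor mixtures are solvable because their gaps are independent once the sequence of species is given. In the two classes studied here the gaps are correlated, but the past of the chain enters only through one distance and a finite label. For step potentials, this distance is transformed by reflections and translations. When these generate finitely many cut points, the problem reduces to Eq.~\eqref{fold}, which matrix exponentials solve without discretization or truncation.

The results extend those of Ref.~\onlinecite{BS09} to any number of components with wells twice as wide, and to binary hard rods of all diameters. They also show which of the earlier conclusions depend on the range of the forces. The absence of a miscibility gap persists for every finite range. The fixed sign of $\Delta_{AB}$ is lost as soon as second neighbors interact.

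Some limits should be noted. The solution is expressed in terms of activities, so prescribing $P$ and the composition requires solving transcendental equations, whose physical solution is unique by Sec.~\ref{sec2}. The size of the matrices depends on the ratios of the lengths. For class (ii) we have obtained the KBI but have not worked out the full correlation functions. Finally, we have no closed form when the closure condition fails, or for wells that reach third neighbors, where two distances must be remembered. The formulas of Sec.~\ref{sec2} remain exact in those cases.

\end{document}
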